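# Skew-symmetric distributions and Fisher information – a shorter tale, with a corrected ending

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin and Ley (2012) describe the rank of the Fisher information of a skew-symmetric family, at symmetry, by means of a one-parameter exponential family of conditional densities. Their main proposition is correct in dimension one. In higher dimensions it is false as printed, and both of its implications fail. We prove a corrected version under the same assumptions, for every dimension and every rank. The proof consists of one least-squares identity and one differentiation. It also identifies the subspace and the natural parameter responsible for the singularity, and shows when a single constant parameter suffices.

## 1. Introduction

Skew-symmetric models produce asymmetric distributions by multiplying a symmetric density by a skewing factor. They originate in the skew-normal family of Azzalini [1]. In the general form due to Azzalini and Capitanio [2] and Wang *et al.* [12], parametrized as in Hallin and Ley [4], their densities are

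$$
x\mapsto 2|\Sigma|^{-1/2}f(z)\,\Pi(z,\delta),\qquad z=\Sigma^{-1/2}(x-\mu),\quad x\in\mathbb R^k, \tag{1.1}
$$

where

- (a) $\mu\in\mathbb R^k$, the positive definite matrix $\Sigma$, and $\delta\in\mathbb R^k$ are the location, scatter and skewness parameters;
- (b) the *kernel* $f$ is a positive, even probability density, standardized to have identity scatter;
- (c) the *skewing function* $\Pi$ takes values in $[0,1]$, with $\Pi(z,\delta)+\Pi(-z,\delta)=1$ and $\Pi(z,0)=1/2$.

The Fisher information of (1.1) can be singular at $\delta=0$. This was already noticed in [1], and its effects on likelihood inference are studied by Rotnitzky *et al.* [9]. Ley and Paindaveine [7] treat skewing functions of the form $\Pi(\delta'z)$, for which the singularity is tied to Gaussian behaviour of $f$ along a subspace. Hallin and Ley [4] address arbitrary skewing functions. According to their Proposition 3.1, the rank drops by $m$ exactly when certain $m$-dimensional conditional densities of $f$ belong to a one-parameter exponential family determined by $\Pi$. The univariate theory is refined in [5], and analogues on the torus are given by Schutte *et al.* [11] and Ley and Loizidou [6]. The latter still cite the characterization in $\mathbb R^k$ as complete, and we know of no earlier correction.

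The aim of this paper is a simpler proof of that characterization. **The printed statement cannot be proved, because it is false for $k\ge2$.** What we prove is a corrected equivalence, with no additional assumption. Three changes are needed: the natural parameter must be a matrix, it must not depend on the conditioning value, and $m$ must be maximal.

The idea of passing from a linear relation between scores to a conditional density is due to [4]. Orthogonalization of scores is classical, and is used for reparametrization in [9] and [5]. Here we regress the location score on the skewness score. This replaces the rank arguments of [4] by a single identity, and the step of [4] that contains the error is not needed.

Section 2 presents the argument in dimension one. Section 3.1 gives the counterexamples, Section 3.2 the corrected result and its proof, and Section 3.3 some applications. Section 4 concludes.

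## 2. The univariate setup

Throughout, $Z$ has density $f$, and

$$
\varphi:=-\operatorname{grad}\log f,\qquad \psi(z):=\operatorname{grad}_\delta\Pi(z,\delta)\big|_{\delta=0}=\operatorname{grad}\Psi(z).
$$

Inside expectations, functions are evaluated at $Z$. Since $f>0$, "almost surely" and "Lebesgue-almost everywhere" (a.e.) coincide.

### 2.1. One regression …

Let $k=1$ and $\Sigma=\sigma^2$. Assume that $f$ and $\Psi$ are differentiable, that $\mathrm E\varphi^2<\infty$, and that $0<\mathrm E\psi^2<\infty$. At $\delta=0$, the scores for location and skewness are $\varphi/\sigma$ and $2\psi$. Write

$$
\varphi=a\psi+r,\qquad a:=\mathrm E[\varphi\psi]/\mathrm E[\psi^2].
$$

As $\mathrm E[r\psi]=0$, the information matrix of these two scores has determinant $4\sigma^{-2}\mathrm E[\psi^2]\,\mathrm E[r^2]$. It is singular if and only if $r=0$ a.e., that is, if and only if $f\propto\exp(-a\Psi)$. This is the univariate result of [4].

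The last equivalence uses the uniqueness of primitives. Since derivatives are not assumed continuous, we record the precise fact. It rests on the fundamental theorem of calculus in the following form (Rudin [10], Theorem 7.21): a function that is differentiable at every point of a compact interval, with integrable derivative, is the integral of that derivative.

**Lemma 2.1.** *Let $h:\mathbb R^m\to\mathbb R$ be differentiable, with $\operatorname{grad}h=F$ a.e. for a continuous $F$. Then $h(u+e)-h(u)=\int_0^1e'F(u+te)\,dt$ for all $u,e$. In particular, $h$ is constant if $F=0$.*

*Proof.* Fix $e$. By Fubini's theorem, for almost every $u$, the derivative of $t\mapsto h(u+te)$ equals $e'F(u+te)$ for almost every $t$. The identity therefore holds for almost every $u$. Both sides are continuous in $u$, so it holds for all $u$. ∎

### 2.2. Some examples

The univariate examples of [4] follow at once. If $\psi$ is linear, singularity requires a Gaussian kernel. If $\psi$ is a multiple of $\operatorname{sign}(z)|z|^{\alpha/2}$, it requires $f\propto\exp(-b|z|^{1+\alpha/2})$. If $\psi$ is a multiple of $\sin z$, it never occurs, since $\exp(-a\Psi)$ is not integrable.

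## 3. The multivariate setup

### 3.1. Where the tale goes astray …

We work under the assumptions of [4].

**Assumption (B1).** The kernel $f$ is differentiable, and $\mathcal I_f:=\mathrm E[\varphi\varphi']$ is finite and invertible.

**Assumption (B2⁺).** The function $\Pi$ is differentiable in $z$, with zero gradient when $\delta=0$. It is differentiable in $\delta$ at $\delta=0$, and $\psi$ is the gradient of a differentiable function $\Psi$. The matrix $G:=\mathrm E[\psi\psi']$ is finite and invertible.

The information matrix for location and skewness at $\vartheta_0=(\mu,\Sigma,0)$ is the $2k\times2k$ matrix

$$
\Gamma^0:=\mathrm E[\ell\ell'],\qquad \ell:=\begin{pmatrix}\Sigma^{-1/2}\varphi\\ 2\psi\end{pmatrix}.
$$

Its rank is the dimension of the span of the components of $\varphi$ and $\psi$, and does not depend on $\vartheta_0$. The score for scatter is even while $\ell$ is odd. Hence, whenever the information for scatter is finite and invertible, the full information matrix has the same rank deficiency as $\Gamma^0$.

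Let $O$ be a $k\times k$ orthogonal matrix, with first $m$ rows $O_1$ and remaining rows $O_2$. For almost every $y\in\mathbb R^{k-m}$, the density of $O_1Z$ given $O_2Z=y$ is

$$
f(u\mid y)=f(O_1'u+O_2'y)\Big/\int_{\mathbb R^m}f(O_1'v+O_2'y)\,dv .
$$

For $m=k$ there is no conditioning. Proposition 3.1 of [4] asserts, for $1\le m\le k$, that $\Gamma^0$ has rank $2k-m$ if and only if, for some $O$ and almost every $y$,

$$
f(u\mid y)\propto\exp\{-a\,\Psi(O_1'u+O_2'y)\}\quad\text{as a function of }u. \tag{3.1}
$$

There, $a=a(y)$ is explicitly allowed to depend on $y$.

In the three counterexamples below, $\Pi(z,\delta)=\Phi(\delta'p(z))$, where $\Phi$ is the standard normal distribution function. Thus $\psi=cp$ with $c=(2\pi)^{-1/2}$. All assumptions are satisfied. The kernels have unit covariance. They are also invariant under permutations and sign changes of the coordinates, so another equivariant notion of scatter would only rescale them, which does not affect the arguments.

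**Example 1 (minimal rank without (3.1)).** Let $k\geq2$, let $f$ be standard normal, and let $p(z)=Dz$ with $D=\operatorname{diag}(1,\dots,1,2)$. The scores span the linear functions, so the rank is $k$. But (3.1) with $m=k$ would make $z'z$ a multiple of $z'Dz$.

**Example 2 (singularity without (3.1) for any $m$).** Let $k=2$, let $f$ be standard normal, and let

$$
p(z)=(z_2,\;z_1+z_2^3)',\qquad \Psi(z)=c\,(z_1z_2+z_2^4/4).
$$

The scores span $\{z_1,z_2,z_2^3\}$, so the rank is $3$. If (3.1) held for $m=1$ or $m=2$, there would be a point $x$, a unit vector $e$ and a real $a$ such that

$$
t\mapsto\tfrac12|x+te|^2-a\Psi(x+te)
$$

is constant. If $ae_2\ne0$, the coefficient of $t^4$ is nonzero. If $ae_2=0$, then $a\Psi(x+te)$ is affine in $t$, and the coefficient of $t^2$ is $1/2$. Both cases are contradictory.

**Example 3 ((3.1) without singularity).** Let $k=2$, $p(z)=z$, and

$$
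f(z)\propto\exp\{-(sz_1^2+sz_2^2+s^2z_1^2z_2^2)/2\},
$$

with $s>0$ chosen to give unit covariance. This is one of the conditionally normal densities discussed by Gelman and Meng [3]. Condition (3.1) holds with $m=1$, $O=I_2$ and $a(y)=(s+s^2y^2)/c$. However,

$$
\varphi(z)=sz+s^2(z_1z_2^2,\;z_1^2z_2)',
$$

so the four scores are linearly independent and $\Gamma^0$ is nonsingular.

There is also a lesser defect. The skew-normal family satisfies (3.1) for every $m$, although its rank is $k$, so $m$ has to be taken maximal.

The error in [4] follows their equation (3.4). It is claimed there that $u\mapsto W'\psi(O_1'u+O_2'y)$ can be a gradient only if $W'=aO_1$. For $m=1$, however, every continuous function is a derivative, whatever $W$ is. The constant matrix $W$ is then also replaced by a function $a(y)$, which invalidates the converse.

### 3.2. … and how it ends

The remedy is to keep every $W$ for which a primitive exists. By a *primitive* of a vector field on $\mathbb R^m$ we mean a differentiable function whose gradient equals that field a.e. By Lemma 2.1, a primitive is unique up to an additive constant.

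Given $O$ and $m$, call a $k\times m$ matrix $W$ *admissible* if, for almost every $y$, the field

$$
u\mapsto W'\psi(O_1'u+O_2'y) \tag{3.2}
$$

has a primitive. Let $\Psi_W(\cdot,y)$ be the primitive vanishing at $u=0$. The admissible matrices form a vector space, on which $W\mapsto\Psi_W$ is linear. Hence the densities

$$
g_W(u\mid y):=e^{-\Psi_W(u,y)}\Big/\int_{\mathbb R^m}e^{-\Psi_W(v,y)}\,dv, \tag{3.3}
$$

defined when the integral is finite, form an exponential family. Its natural parameter is $-W$, and its sufficient statistic is $(\Psi_{W_1},\dots,\Psi_{W_d})$ for any basis $W_1,\dots,W_d$ of the admissible matrices.

This family depends on $\Pi$ and $O$, but not on $f$. The matrices $W=aO_1'$ are always admissible, and give exactly the densities (3.1). For continuous $\psi$, Lemma 2.1 gives the explicit formula

$$
\Psi_W(u,y)=\int_0^1u'W'\psi(tO_1'u+O_2'y)\,dt ,
$$

and every $W$ is admissible when $m=1$. If $\Psi$ is $C^2$ with Hessian $H$, then, by Poincaré's lemma, $W$ is admissible if and only if $W'H(z)O_1'$ is symmetric for all $z$.

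We call $(O,W)$ a *match of order $m$* if $W$ is admissible and $f(\cdot\mid y)=g_W(\cdot\mid y)$ for almost every $y$. The same $W$ must serve for all these $y$. Finally, the regression of $\varphi$ on $\psi$ defines

$$
A:=G^{-1}\mathrm E[\psi\varphi'],\qquad r:=\varphi-A'\psi,\qquad R:=\mathrm E[rr'].
$$

**Proposition 3.1.** *Let Assumptions (B1) and (B2⁺) hold, and let $1\le m\le k$. The following are equivalent:*

- *(i) $\Gamma^0$ has rank $2k-m$ for every $\vartheta_0$;*
- *(ii) $m$ is the largest order of a match.*

*The matrix $\Gamma^0$ is nonsingular if and only if there is no match. Moreover, a pair $(O,W)$, of any order, is a match if and only if*

$$
RO_1'=0\quad\text{and}\quad W=AO_1'. \tag{3.4}
$$

The first corollary says when the one-parameter family of [4] is sufficient.

**Corollary 3.1.** *Let Assumptions (B1) and (B2⁺) hold.*

*(i) Suppose that the rank is $2k-m$ with $m\ge1$. Then (3.1) holds, for this $m$, some $O$ and a constant $a$, if and only if $Av=av$ for all $v\in\ker R$.*

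*(ii) Suppose that $A$ is a multiple of $I_k$, as it always is for $k=1$. Then the rank is $2k-m$, with $m\geq 1$, if and only if $m$ is the largest integer for which (3.1) holds with some $O$ and a constant $a$.*

The second shows that Corollary 3.1 of [4] remains true.

**Corollary 3.2.** *(i) For every kernel satisfying (B1), some skewing function satisfying (B2⁺) gives rank $k$.*

*(ii) If $f\propto\exp(-a\Psi)$ is a standardized density and (B2⁺) holds, then $f$ is a kernel satisfying (B1), and the rank is $k$.*

**Proof of Proposition 3.1.** By the definition of $A$, we have $\mathrm E[\psi r']=0$. The score $\ell$ is an invertible linear transform of $(r',\psi')'$, whose second-moment matrix is $\operatorname{diag}(R,G)$. Since $G$ is invertible,

$$
\operatorname{rank}\Gamma^0=2k-\dim\ker R. \tag{3.5}
$$

For any $O$ and $W$, write $O_1\varphi-W'\psi=O_1r+(AO_1'-W)'\psi$. The same orthogonality gives, in Frobenius norm,

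$$
\mathrm E\,|O_1\varphi-W'\psi|^2=\|R^{1/2}O_1'\|^2+\|G^{1/2}(AO_1'-W)\|^2 .
$$

Hence (3.4) is equivalent to

$$
O_1\varphi=W'\psi\quad\text{a.e.} \tag{3.6}
$$

Now $u\mapsto-\log f(u\mid y)$ is differentiable, with gradient $O_1\varphi(O_1'u+O_2'y)$. By Fubini's theorem, (3.6) therefore says that $-\log f(\cdot\mid y)$ is a primitive of (3.2) for almost every $y$. By uniqueness of primitives, this means that $W$ is admissible and that $-\log f(\cdot\mid y)-\Psi_W(\cdot,y)$ is constant for almost every $y$. In other words, $(O,W)$ is a match.

Matches are thus characterized by (3.4). One of order $m$ exists if and only if $\ker R$ contains $m$ orthonormal vectors, that is, if and only if $m\le\dim\ker R$. Together with (3.5), this proves the proposition. ∎

**Proof of Corollary 3.1.** Condition (3.1) with constant $a$ says that $(O,aO_1')$ is a match. By (3.4), this means $RO_1'=0$ and $AO_1'=aO_1'$. When $m=\dim\ker R$, the columns of such an $O_1'$ span $\ker R$, which gives (i). When $A=aI_k$, every match has $W=aO_1'$, which gives (ii). ∎

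**Proof of Corollary 3.2.** For (i), take

$$
\Pi(z,\delta):=\frac{f(z-\delta)}{f(z-\delta)+f(z+\delta)}.
$$

This is a skewing function, differentiable in $z$, with $\psi=\varphi/2$ and $\Psi=-\frac12\log f$. So (B2⁺) holds and $r=0$.

For (ii), $\psi$ is odd by (c), so $\Psi$ and $f$ are even. Integrability of $f$ forces $a\ne0$. Then $\varphi=a\psi$ yields (B1) and $r=0$. In both cases, (3.5) gives rank $k$. ∎

### 3.3. Further examples

The singularity in Example 2 is now explained. Take $O_1=(0,1)$ and $W=(1/c,0)'$. Then $W'\psi(z)=z_2$ and $\Psi_W(u,y)=u^2/2$, so $(O,W)$ is a match. This $W$ is not a multiple of $O_1'$, which is why (3.1) misses it. We next revisit the three multivariate examples of [4].

*Linear skewing.* Let $\psi(z)=bz$ with $b\ne0$, and let $f$ have unit covariance. The function $z_if(z)$ and its partial derivatives are integrable, by the Cauchy–Schwarz inequality. Each partial derivative therefore integrates to zero along almost every line in its direction, which gives $\mathrm E[Z\varphi']=I_k$. It follows that

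$$
A=b^{-1}I_k,\qquad R=\mathcal I_f-I_k .
$$

The rank deficiency is thus the multiplicity of $1$ as an eigenvalue of $\mathcal I_f$. By (3.4), it is also the largest $m$ such that, for some $O$, the vector $O_1Z$ is standard normal and independent of $O_2Z$. This is the Gaussian phenomenon found in [7].

*Skew-$t$ families.* Suppose that $f$ and $\Psi$ are invariant under permutations and sign changes of the coordinates. Then $G$, $\mathrm E[\psi\varphi']$ and $\mathcal I_f$ commute with these transformations, so they are multiples of $I_k$. The same then holds for $A$ and $R$. Consequently, the rank is $k$ if $f\propto\exp(-a\Psi)$ for some $a$, and $2k$ otherwise. For the skew-$t$ family with $\nu<\infty$ degrees of freedom, $\Psi$ is a multiple of $(\nu+z'z)^{1/2}$, while $f$ has polynomial tails. The information is therefore nonsingular, as shown in [8].

*Sine skewing.* Let $\psi(z)=b(\sin z_1,\dots,\sin z_k)'$ with $b\neq0$. By (3.4) and (3.5), singularity would produce a match of order one. For $m=1$, however, $\Psi_W(\cdot,y)$ is a linear combination of the functions $u\mapsto\int_0^u\sin(x_j+tv_j)\,dt$, where $x=O_2'y$ and $v=O_1'$. Each of these is bounded or linear, so $\exp(-\Psi_W(\cdot,y))$ is never integrable. Hence no kernel satisfying (B1) gives a singular $\Gamma^0$, which confirms the conclusion drawn in [4].

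## 4. Final comments

The central message of Hallin and Ley survives. Fisher singularity arises when the kernel coincides, along a subspace, with an exponential family generated by the skewing function. In dimension $k\ge2$, that family must in general be (3.3) rather than (3.1), and its parameter must be the same on almost every translate of the subspace. One regression determines everything: the subspace is $\ker R$, the parameter is $AO_1'$, and the loss of rank is $\dim\ker R$.
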